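\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Alg}{\mathcal{A}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Eventual Equivalence of Weighted Automata in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{weighted automaton} over the rationals assigns a number to each finite
word. Two such automata are \emph{eventually equivalent} if, along every
infinite word, they differ on finitely many prefixes only. Known techniques
decide this property in polynomial space. We give a deterministic
polynomial-time algorithm, with no restriction on the signs of the weights, on
ambiguity, or on the ranks of the matrices. As a consequence, one can check in
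polynomial time whether an affine equation eventually holds forever on all
executions of an affine program. We also prove that the problem becomes
PSPACE-complete when only periodic infinite words are considered.
\end{abstract}

\section{Introduction}

We study the following \emph{eventual equivalence} problem. The input consists
of two weighted automata over $\Q$, which compute functions
$f_1,f_2:\Sigma^*\to\Q$. The question is whether each infinite word has only
finitely many prefixes $w$ with $f_1(w)\neq f_2(w)$. The automata may thus
disagree, and the last disagreement may come arbitrarily late, but no input can
make them disagree again and again.

For instance, let $f_2=0$ and let $f_1$ be the characteristic function of
\begin{equation}\label{eq:example}
  a^*b\ \cup\ \{a,b\}^*c\enspace.
\end{equation}
The functions differ on infinitely many words. They are nevertheless eventually
equivalent, because an infinite word has at most two prefixes in this set. The
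problem occurs in at least two settings:
\begin{itemize}
\item Karr's algorithm \cite{karr,mos} decides whether an affine equation holds
  \emph{always} during the executions of a nondeterministic affine program.
  Asking whether it holds \emph{from some point on}, in every execution, is an
  eventual equivalence problem.
\item Suppose that the values of two automata stabilise along each infinite
  word, as does the number of accepting runs of a finitely ambiguous automaton
  with absorbing final states. They then define the same function on infinite
  words exactly when they are eventually equivalent.
\end{itemize}

Ordinary equivalence is decided by computing one vector space
\cite{schutzenberger,tzeng}. For eventual equivalence, the difficulty is that
the set of words on which $f_1$ and $f_2$ differ need not be regular, and that
we look for an infinite chain of prefixes in it. Pumping reduces the question to
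an identity $\mu(v)^d\beta=0$, required for all nonempty words $v$, where
$\mu(v)$ is the $d\times d$ matrix of $v$. The identity has degree $d$ in this
matrix. Linearising it takes exponentially many coordinates, and gives a
polynomial-space algorithm.

Our main result is that eventual equivalence is decidable in polynomial time
(Theorem~\ref{thm:main}). We show that products of just two matrix entries
suffice, if one compares spectral radii as well as linear spans. The result
depends on allowing an arbitrary prefix before the repeated word: on the
periodic words $v^\omega$ alone, the same question is PSPACE-complete
(Theorem~\ref{thm:periodic}).

We have not found these two problems posed explicitly, and we know of no earlier
bound below polynomial space for the first. They are close to the problems of
deciding finite image and determinisability, whose exact complexity is open. We
do not settle those.

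\subsection{Overview}

Let $f=f_1-f_2$ be given as $f(w)=\alpha\mu(w)\beta$, where the row vectors
$\alpha\mu(u)$ span the whole space. The automata fail to be eventually
equivalent exactly when some nonempty word $v$ \emph{sustains} $\beta$, that is,
no power of $\mu(v)$ sends $\beta$ to zero.

The function (\ref{eq:example}) has an automaton with states $p,q,r$. The states
$p$ and $q$ are initial, and $r$ is final. The state $p$ loops on $a$ and moves
to $r$ on $b$. The state $q$ loops on $a,b$ and moves to $r$ on $c$. The
matrices are triangular, with one diagonal block for each state.

A sustaining word must be nonzero on some diagonal block; we call such a word
\emph{live} for the block. This alone proves nothing. The word $b$ is live for
the block $q$ and $\mu(b)\beta\neq0$, yet $\mu(bb)\beta=0$. We therefore run the
automaton and the block side by side, and collect the vectors $\mu(x)\beta$ for
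which $x$ is live for $q$. They span the coordinates $p$ and $r$. The live word
$bb$ kills this whole space, and this rules the block out. The block $p$ is
ruled out in the same way by the word $a$.

In general, a sustaining word exists exactly when, for some block, no live word
kills the space so obtained. We cannot search for a killing word directly, since
the existence of a zero product of matrices is undecidable. Instead, we pass to
a subspace of the tensor square of the block. If a killing word exists, the sum
of the letter matrices has a strictly smaller spectral radius on this subspace
than on the tensor square. If a sustaining word exists, then for a suitable
block the subspace contains a nonzero positive semidefinite element, and the two
radii are equal.

\subsection{Related Work}

The decision procedure for ordinary equivalence goes back to Sch\"utzenberger
\cite{schutzenberger}; see also Tzeng \cite{tzeng}. Li and Ying \cite{liying}
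study the decidability of reachability and persistence properties for products
of unitary matrices. In our problem, the difficulty comes from singular
matrices.

Jecker, Mazowiecki and Purser \cite{jmp} decide determinisability of
polynomially ambiguous automata in polynomial space. Guttenberg, Lhote,
Shirmohammadi and Worrell \cite{glsw} extend this to all weighted automata over
$\Q$, by checking identities on the values of pumped words. Our polynomial-space
bound in Section~\ref{sec:periodic} follows their method of guessing a long word
and evaluating with modular arithmetic. Finiteness of rational matrix monoids is
also in PSPACE \cite{aglsw}.

Several ingredients of our algorithm are classical. The pumping argument of
Lemma~\ref{lem:loop} is that of Jacob \cite{jacob} and Reutenauer
\cite{reutenauer}. Words of minimal rank are a standard tool in the theory of
codes \cite{bpr}. The quadratic form of Lemma~\ref{lem:gap} underlies Kusuoka's
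measures \cite{kusuoka,morris}, and Baier et al.\ \cite{baier} use spectral radii
to detect recurrence in unambiguous B\"uchi automata. Our contribution is the
criterion of Lemma~\ref{lem:criterion}, which combines these tools with the
annihilator of a tensor product.

Finally, deciding whether a finite automaton accepts a $k$-th power, for given
$k$, is PSPACE-hard \cite{anderson}. Our lower bound starts from Kozen's
intersection problem \cite{kozen}, but it relies on cancellation between runs
and has no counterpart for nonnegative weights.

\section{Preliminary Definitions}

Let $\Sigma$ be a finite alphabet. Rational numbers are written in binary. We
write $\|\cdot\|$ for the Euclidean norm of a vector and for the Frobenius norm
of a matrix. The spectral radius of a matrix $M$ is $\rho(M)$, taken to be $0$
in dimension zero.

\subsubsection{Weighted Automata.}
A \emph{weighted automaton} of dimension $d$ is a triple $(\alpha,\mu,\beta)$,
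where $\alpha$ is a rational row vector, $\beta$ is a rational column vector,
and $\mu:\Sigma^*\to\Q^{d\times d}$ is a monoid morphism. It computes
$f(w)=\alpha\mu(w)\beta$. We say that $f$ \emph{vanishes eventually} on an
infinite word if $f$ is zero on all but finitely many of its prefixes. The
difference of two automata is computed by their direct sum, with one sign
changed. Hence eventual equivalence amounts to deciding whether a given $f$
vanishes eventually on every infinite word.

An automaton is \emph{reduced} if the vectors $\alpha\mu(u)$, for
$u\in\Sigma^*$, span all row vectors. Restricting to their span gives an
equivalent reduced automaton in polynomial time \cite{schutzenberger,tzeng}. We
assume that its dimension is positive, since otherwise $f=0$.

Recall that a $d\times d$ matrix $M$ is invertible on $\im M^d$. A nonempty word
$v$ \emph{sustains} $\beta$ if $\mu(v)^d\beta\neq0$, or equivalently if
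$\mu(v)^n\beta\neq0$ for all $n$.

\subsubsection{Modules.}
A \emph{module} is a finite-dimensional rational vector space $U$ with a monoid
morphism $x\mapsto x_U$ from $\Sigma^*$ to its endomorphisms. Note that the last
letter of a word acts first. The morphism extends linearly to the ring
$\Q\langle\Sigma\rangle$ of linear combinations of words. Its image is an
algebra $\Alg_U$, and its kernel is a two-sided ideal $\Ann(U)$. We put
\[
  \Theta_U=\sum_{a\in\Sigma}a_U\enspace,\qquad\text{so that}\qquad
  \Theta_U^n=\sum_{|x|=n}x_U\enspace.
\]
A word $x$ is \emph{live} for $U$ if $x_U\neq0$, and it \emph{kills} $U$
otherwise. On a tensor product $V\otimes U$, a word $x$ acts as
$x_V\otimes x_U$. A \emph{block} is a module $U$ that has a live letter and
whose algebra $\Alg_U$ is simple, meaning that its only two-sided ideals are $0$
and $\Alg_U$.

\section{From Infinite Words to Loops}

We begin by replacing the quantifier over infinite words with a quantifier over
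one finite word.

\begin{lemma}\label{lem:loop}
Let $(\alpha,\mu,\beta)$ be a reduced automaton computing $f$. Then $f$ vanishes
eventually on every infinite word if and only if no word sustains $\beta$.
\end{lemma}
\begin{proof}
Suppose that $v$ sustains $\beta$. Choose words $u_1,\dots,u_d$ such that the
vectors $\alpha\mu(u_i)$ form a basis. For each $n$, some $f(u_iv^n)$ is nonzero.
One index $i$ serves for infinitely many $n$, so $f$ does not vanish eventually
on $u_iv^\omega$.

Conversely, suppose that $f(ux_1\cdots x_j)\neq0$ for all $j$, where the words
$x_j$ are nonempty. Put $M_j=\mu(x_j)$. By Ramsey's theorem we may regroup the
factors, and lengthen $u$, so that all products $M_i\cdots M_j$ with $i\le j$
have the same rank $r\geq1$. Then $M_i\cdots M_j$ has image $\im M_i$ and kernel
$\ker M_j$. Moreover, $\im M_{j+1}\cap\ker M_j=0$.

Let $p_i$ be the exterior product of a basis of $\im M_i$, and $q_j$ that of a
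basis of $\ker M_j$. Thus $p_i\wedge q_j\neq0$ exactly when the two spaces meet
in $0$. For some $j$, the vector $p_{j+1}$ is a linear combination of
$p_1,\dots,p_j$. Since $p_{j+1}\wedge q_j\neq0$, we get $p_i\wedge q_j\neq0$ for
some $i\le j$. For $v=x_i\cdots x_j$, the matrix $\mu(v)$ is therefore injective
on its image. Also $\mu(v)\beta\neq0$, because $f(ux_1\cdots x_j)\neq0$. Hence
$v$ sustains $\beta$. \qed
\end{proof}

\section{Deciding Eventual Equivalence}

In this section, $(\alpha,\mu,\beta)$ is a reduced automaton of dimension $d$,
and $V$ is the module of column vectors, with $x_V=\mu(x)$.

\subsection{Blocks}

We use the following result of Friedl and R\'onyai \cite{fr}. Given a
finite-dimensional algebra over $\Q$, its radical, and the decomposition of its
quotient by the radical into simple ideals, can be computed in deterministic
polynomial time.

\begin{lemma}\label{lem:chain}
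One can compute in polynomial time submodules
$0=V_0\subsetneq\dots\subsetneq V_m=V$ such that each quotient $V_j/V_{j-1}$ has
a simple algebra.
\end{lemma}
\begin{proof}
Compute a basis of $\Alg_V$ by extending words one letter at a time, and then
the radical $R$ of $\Alg_V$. We have $R^dV=0$. A basis of $R^iV$ can be selected
among the products of $i$ basis elements of $R$ with a unit vector, so it has
polynomial bit size. Each quotient $R^iV/R^{i+1}V$ is a module over $\Alg_V/R$.
It is the direct sum of its images under the simple ideals of $\Alg_V/R$, and
each nonzero summand has a simple algebra. Refine the chain $(R^iV)_i$ by these
summands. \qed
\end{proof}

We fix such a chain. The \emph{blocks of $V$} are those quotients $V_j/V_{j-1}$
that have a live letter.

\begin{lemma}\label{lem:simple}
Let $g$ be live for a block $U$.
\begin{enumerate}
\item There is a finite set $S$ of words such that each nonzero
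  $z\in U\otimes\R$ satisfies $(gs)_Uz\neq0$ for some $s\in S$.
\item There is a word $t$ such that $(tg)_U$ is not nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal generated by $g_U$ is $\Alg_U$. Hence the identity of $U$ is a finite
sum $\sum_ic_i\,(t_igs_i)_U$, with rationals $c_i$ and words $t_i,s_i$. Applying
this sum to $z$ proves (1). Taking traces gives
$\sum_ic_i\tr((s_it_ig)_U)=\dim U\neq0$. So some $(s_it_ig)_U$ has nonzero
trace, which proves (2). \qed
\end{proof}

\subsection{Forbidding a Live Factor}

Fix a basis of a block $U$. For a language $L$, define
\[
  \lambda_U(L)=\limsup_{n\to\infty}
  \Big(\sum_{x\in L,\ |x|=n}\|x_U\|^2\Big)^{1/n}.
\]
Let $\tau$ be the linear form on $U\otimes U$ that sends $z\otimes z'$ to the
scalar product of $z$ and $z'$. Let $I=\sum_ie_i\otimes e_i$, where the $e_i$
are the basis vectors. Then
$\|\Theta_{U\otimes U}^n\|\le\sum_{|x|=n}\|x_U\|^2
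=\tau(\Theta_{U\otimes U}^nI)$. By Gelfand's formula,
\begin{equation}\label{eq:rate}
  \rho(\Theta_{U\otimes U})=\lambda_U(\Sigma^*)\enspace.
\end{equation}
The next lemma says that forbidding any live factor lowers this rate.

\begin{lemma}\label{lem:gap}
Let $g$ be a nonempty word, live for a block $U$. Let $L_g$ be the set of words
without the factor $g$. Then $\lambda_U(L_g)<\lambda_U(\Sigma^*)$.
\end{lemma}
\begin{proof}
The algebra $\Alg_U\otimes\R$ is semisimple, so $U\otimes\R$ is a direct sum of
irreducible real modules $W$. All norms being equivalent, $\lambda_U(L)$ is the
maximum of the rates $\lambda_W(L)$, defined in the same way. It suffices to
prove the strict inequality for each $W$.

Put $\Psi(P)=\sum_aa_W^{\top}Pa_W$. The map
$P\mapsto(P+\Psi(P))/\tr(P+\Psi(P))$ sends the positive semidefinite matrices of
trace one continuously to themselves. By Brouwer's theorem, one such $P$
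satisfies $\Psi(P)=\kappa P$ with $\kappa\geq0$. Writing $|z|^2=z^\top Pz$, we
obtain
\begin{equation}\label{eq:form}
  \sum_{|x|=n}|x_Wz|^2=\kappa^n|z|^2\qquad\text{for all $z\in W$ and $n\ge0$.}
\end{equation}
By (\ref{eq:form}), the kernel of $P$ is a submodule. It is therefore zero, and
$|\cdot|$ is a norm. By Lemma~\ref{lem:simple}(1), the nonempty word $g$ does
not kill $W$, so $\kappa>0$. It follows that $\lambda_W(\Sigma^*)=\kappa$, and
that no nonzero vector is sent to zero by all letters.

Take $S$ from Lemma~\ref{lem:simple}(1), and let $\ell=\max_{s\in S}|gs|$. For
$z\neq0$, some word $gs$ does not send $z$ to zero. By adding letters on the
left, we get a word of length $\ell$ with the same property, and this word is
not in $L_g$. Compactness of the unit sphere now gives $\theta\in(0,1)$ with
\[
  \sum_{x\in L_g,\ |x|=\ell}|x_Wz|^2\le\theta\kappa^\ell|z|^2
  \qquad\text{for all $z\in W$.}
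\]
Factors of words of $L_g$ are in $L_g$. Cutting words into pieces of length
$\ell$, we conclude that $\lambda_W(L_g)\le\theta^{1/\ell}\kappa<\kappa$. \qed
\end{proof}

\subsection{A Criterion for Sustaining Words}

\begin{definition}
For a block $U$ of $V$, let $C_U$ be the submodule of $V\otimes U$ generated by
$\beta\otimes U$, and let
\[
  N_U=\{Q\in U\otimes U\mid p_{U\otimes U}\,Q=0\text{ for all }p\in\Ann(C_U)\}
  \enspace.
\]
\end{definition}
Since $\Ann(C_U)$ is a two-sided ideal, $N_U$ is a submodule of $U\otimes U$. The
space $C_U$ is spanned by the vectors $s_V\beta\otimes s_Uz$, for words $s$ and
$z\in U$. Hence a word $g$ is live for $C_U$ if and only if
\begin{equation}\label{eq:live}
  \text{there is a word $s$ with $(gs)_V\beta\neq0$ and $(gs)_U\neq0$.}
\end{equation}

\begin{lemma}\label{lem:criterion}
The following are equivalent:
\begin{enumerate}
\item some word sustains $\beta$;
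\item $\rho(\Theta_{N_U})=\rho(\Theta_{U\otimes U})$ for some block $U$ of $V$;
\item for some block $U$ of $V$, every nonempty word that is live for $U$ is
  live for $C_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2). Let $v$ sustain $\beta$, and put $z=(v^d)_V\beta\neq0$. Let
$j$ be least with $z\in V_j$. Put $U=V_j/V_{j-1}$, and write $\bar y$ for the
image in $U$ of $y\in V_j$. Thus $\bar z\neq0$. The space $V_j\cap\im(v^d)_V$
contains $z$, and $v_V$ maps it injectively into itself, hence onto itself. So
$z=(v^d)_Vy$ for some $y\in V_j$, and $\bar z=(v^d)_U\bar y$. In particular, $U$
has a live letter and is a block of $V$.

Applying $v^d$ to $\beta\otimes\bar y$ shows that $z\otimes\bar z\in C_U$. Every
element of $\Ann(C_U)$ thus sends $z\otimes\bar z$ to zero. This vector lies in
the submodule $V_j\otimes U$, and the projection $V_j\otimes U\to U\otimes U$
commutes with the action of words. Hence $\bar z\otimes\bar z\in N_U$.

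Choose words $s_1,\dots,s_r$ such that the vectors $z_i=(s_i)_U\bar z$ span the
submodule generated by $\bar z$. Then $Q=\sum_iz_i\otimes z_i$ belongs to $N_U$.
The simple algebra $\Alg_U$ acts faithfully on this nonzero submodule. So the
linear map $X\mapsto(Xz_1,\dots,Xz_r)$ is injective on $\Alg_U$, and therefore
on $\Alg_U\otimes\R$. Consequently, for some $c>0$ and all $n$,
\[
  \tau(\Theta_{N_U}^nQ)=\sum_{|x|=n}\sum_i\|x_Uz_i\|^2
  \ \geq\ c\sum_{|x|=n}\|x_U\|^2\enspace.
\]
By (\ref{eq:rate}), this gives
$\rho(\Theta_{N_U})\geq\rho(\Theta_{U\otimes U})$. The opposite inequality holds
because $N_U$ is a submodule.

(2)$\Rightarrow$(3). Let $U$ be as in (2). Suppose that a nonempty word $g$ is
live for $U$ and kills $C_U$. Then $g\in\Ann(C_U)$, so every word with the
factor $g$ kills $N_U$. Hence $\Theta_{N_U}^n$ is the restriction to $N_U$ of
$\sum x_U\otimes x_U$, summed over the words $x\in L_g$ of length $n$. By
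Lemma~\ref{lem:gap} and (\ref{eq:rate}),
\[
  \rho(\Theta_{N_U})\le\lambda_U(L_g)<\lambda_U(\Sigma^*)
  =\rho(\Theta_{U\otimes U})\enspace,
\]
a contradiction.

(3)$\Rightarrow$(1). Among the nonempty words that are live for $U$, choose $g$
with $\rank g_V$ minimal. Take $s$ as in (\ref{eq:live}). By
Lemma~\ref{lem:simple}(2), applied to $gs$, there is a word $t$ such that
$v=tgs$ is not nilpotent on $U$. Then $v^d$ is live for $U$, so
\[
  \rank(v^d)_V\geq\rank g_V\geq\rank(gs)_V\enspace.
\]
Since $v^d$ ends with $gs$, we also have $\ker(gs)_V\subseteq\ker(v^d)_V$. The
two kernels are therefore equal. As $(gs)_V\beta\neq0$, the word $v$ sustains
$\beta$. \qed
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} tests condition (2) of Lemma~\ref{lem:criterion}. It
never has to find the word of minimal rank used in the proof.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Statex {\bf input}: weighted automata computing $f_1$ and $f_2$
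\Statex {\bf output}: true if they are eventually equivalent, false otherwise
\State compute a reduced automaton $(\alpha,\mu,\beta)$ for $f_1-f_2$
\State compute the chain $V_0,\dots,V_m$ of Lemma~\ref{lem:chain}
\For{each quotient $U=V_j/V_{j-1}$ that has a live letter}
  \State compute $C_U$ and $N_U$
  \If{$\rho(\Theta_{N_U})=\rho(\Theta_{U\otimes U})$} \State {\bf return} false
  \EndIf
\EndFor
\State {\bf return} true
\end{algorithmic}
\caption{Eventual Equivalence}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Eventual equivalence of weighted automata over $\Q$ is decidable in
deterministic polynomial time.
\end{theorem}
\begin{proof}
Algorithm~\ref{alg:main} is correct by Lemmas~\ref{lem:loop} and
\ref{lem:criterion}. Its first two lines take polynomial time, and there are at
most $d$ blocks. It remains to bound the work done for one block $U$.

A basis of $C_U$ is obtained from one of $\beta\otimes U$ by applying letters
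until the span is stable. In the same way, we compute a basis of the span of the
pairs $(x_{C_U},x_{U\otimes U})$, for $x\in\Sigma^*$. This span has dimension at
most $2d^4$. All words used have polynomial length, so all numbers have
polynomial bit size. The elements of the span whose first component is zero are
exactly the images of $\Ann(C_U)$. The common kernel of their second components
is $N_U$, and it is found by Gaussian elimination.

If $N_U=0$, the test fails, since $\rho(\Theta_{U\otimes U})>0$ by
Lemma~\ref{lem:gap}. Otherwise, note that for a real matrix $M$ the number
$\rho(M)^2$ is the largest real eigenvalue of $M\otimes M$. The test thus
compares the largest real roots of two rational polynomials of polynomial size.
This can be done exactly in polynomial time \cite{basu}. \qed
\end{proof}

We now return to programs. An \emph{affine program} is a finite graph whose
edges are labelled with affine maps $\Q^k\to\Q^k$, with an initial vertex and an
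initial valuation in $\Q^k$. An \emph{execution} follows an infinite path from
the initial vertex and applies the maps in turn. An \emph{assertion} gives a
polynomial for each vertex. It holds at a step if the polynomial of the current
vertex vanishes at the current valuation.

\begin{corollary}
Fix $r$. Given an affine program and an assertion of degree at most $r$, one can
decide in polynomial time whether every execution violates the assertion only
finitely often.
\end{corollary}
\begin{proof}
Use the edges as letters, and take one coordinate for each pair of a vertex and
a monomial of degree at most $r$. An affine map acts linearly on the values of
these monomials. We get an automaton of polynomial size that maps each path from
the initial vertex to the value of the assertion at its end, and all other words
to $0$. Apply Theorem~\ref{thm:main} to it and the zero automaton. \qed
\end{proof}

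\section{Eventual Equivalence on Periodic Words}\label{sec:periodic}

By the proof of Lemma~\ref{lem:loop}, eventual equivalence is determined by the
words $uv^\omega$. We now show that the problem is much harder if $u$ must be
empty.

For a single automaton with nonnegative weights, eventual vanishing on periodic
words is still easy. One may replace $v$ by a power whose matrix has an
idempotent pattern of nonzero entries. It then suffices to follow four runs
along the same word: one into a loop, the loop, one out of the loop, and one to
a final state on a prefix. With signs, however, repetition makes
inclusion--exclusion possible.

Let $D_1,\dots,D_k$ be complete deterministic finite automata over $\{a,b\}$,
with initial states $\iota_1,\dots,\iota_k$. We define a weighted automaton $H$
over $\{a,b,\#\}$. Its states are an initial state $\iota$, a final state
$\sigma$, and the pairs $(j,q)$, where $q$ is a state of $D_j$. The initial and
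final weights are $1$. The transitions are as follows, with weight $1$ unless
stated otherwise:
\begin{itemize}
\item $\iota$ loops on $a,b$, and $\sigma$ loops on all letters;
\item on $a$ and $b$, the state $(j,q)$ follows the transition of $D_j$;
\item on $\#$, if $q$ is accepting, $(j,q)$ moves to $(j,\iota_j)$;
\item on $\#$, if $q$ is rejecting, $(j,q)$ moves to $\sigma$, and also, with
  weight $-1$, to each $(l,\iota_l)$ with $l>j$;
\item on $\#$, the state $\iota$ moves to $\sigma$, and also, with weight $-1$,
  to each $(l,\iota_l)$.
\end{itemize}
Let $h$ be the function computed by $H$. The \emph{segments} of a word are the
factors lying between two consecutive occurrences of $\#$.

\begin{lemma}\label{lem:reduction}
The function $h$ vanishes eventually on every word $v^\omega$ if and only if no
word is accepted by all of $D_1,\dots,D_k$.
\end{lemma}
\begin{proof}
We have $h(w)=0$ if $w$ contains no $\#$. Otherwise, let $w_1,\dots,w_m$ be the
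segments of $w$. Say that a set $S=\{j_1<\dots<j_r\}\subseteq\{1,\dots,k\}$
\emph{fits} $w$ if there are $t_1<\dots<t_r$ such that $D_{j_i}$ rejects
$w_{t_i}$ for all $i$. A run that enters the copy of $D_j$ stays there until the
end of the first segment that $D_j$ rejects. An accepting run is therefore
determined by the set $S$ of copies that it visits. It exists exactly when $S$
fits $w$, since taking the earliest possible segment is always best, and its
weight is $(-1)^{|S|}$. Hence
\[
  h(w)=\sum_{S\text{ fits }w}(-1)^{|S|}\enspace.
\]

Let $v$ contain $\#$. The sequence of segments of $v^\omega$ is periodic. Let
$R$ be the set of those $j$ for which $D_j$ rejects one of these segments. If a
prefix $w$ of $v^\omega$ contains $k$ full periods of the sequence, then $S$
fits $w$ exactly when $S\subseteq R$. So $h(w)=1$ if $R=\emptyset$, and $h(w)=0$
otherwise.

If no word is accepted by all $D_j$, then $R$ is never empty, and $h$ vanishes
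eventually on every $v^\omega$. If all $D_j$ accept $x$, then $R=\emptyset$ for
$v=\#x$. \qed
\end{proof}

\begin{example}
Let $D_1$ accept the words of even length, and $D_2$ those of odd length. Then
$h$ vanishes eventually on every periodic word. However, in the word
$\#\#(a\#)^n$ the first segment is rejected by $D_2$ alone, and the later ones
by $D_1$ alone. For $n\geq1$, the sets that fit are $\emptyset$, $\{1\}$ and
$\{2\}$, so $h$ takes the value $-1$.
\end{example}

\begin{theorem}\label{thm:periodic}
It is PSPACE-complete to decide whether two weighted automata over $\Q$ differ
on only finitely many prefixes of $v^\omega$, for every nonempty word $v$.
Hardness holds over three letters, when one automaton is zero and the other is
finitely ambiguous with weights $\pm1$.
\end{theorem}
\begin{proof}
Emptiness of the intersection of deterministic finite automata over two letters
is PSPACE-complete \cite{kozen}. The automaton $H$ has at most $2^k$ accepting
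runs on any word, so Lemma~\ref{lem:reduction} gives the lower bound.

For the upper bound, let $(\alpha,\mu,\beta)$, of dimension $d$, compute the
difference of the two automata. Scaling the vectors and matrices does not change
which values are zero, so we may assume that all entries are integers. The
nonempty prefixes of $v^\omega$ are the words $(xy)^nx$, where $v=xy$ and $x$ is
nonempty. Put
\[
  P_n(X,Y)=\alpha(XY)^nX\beta\enspace.
\]
For fixed $X,Y$ and $n\geq d$, this sequence satisfies a linear recurrence of
order at most $d$ that can be run in both directions, because $XY$ is invertible
on $\im(XY)^d$. So it has infinitely many nonzero terms if and only if
$P_n(X,Y)\neq0$ for some $n$ with $d\le n<2d$. We must decide whether
$P_n(\mu(x),\mu(y))\neq0$ for some such $n$, some nonempty $x$ and some $y$.

The polynomial $P_n$ has degree at most $2d$ in the entries of $X$. Let $m(X)$
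be the vector of all monomials of degree at most $2d$ in these entries. It has
at most $B=(2d+1)^{d^2}$ coordinates, and $m(X\mu(a))$ is a linear function of
$m(X)$ for each letter $a$. Hence the span of the vectors $m(\mu(x))$, for
nonempty $x$, is already obtained from words of length at most $B$. We may thus
assume $|x|\le B$ and, by the same argument, $|y|\le B$.

The nonzero integer $P_n(\mu(x),\mu(y))$ then has exponentially many bits, so
some prime with polynomially many bits does not divide it. A nondeterministic
machine guesses $n$ and a modulus of this size, guesses $x$ and $y$ letter by
letter, and accepts if the value is nonzero modulo that modulus. It uses
polynomial space, and Savitch's theorem completes the proof. \qed
\end{proof}

\section{Conclusions}

Eventual equivalence of weighted automata over $\Q$ is decidable in polynomial
time, and its restriction to periodic words is PSPACE-complete. The algorithm
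decides whether a given column vector survives all powers of some word. A
natural next problem is to decide whether one word can sustain both a given
column vector and a given row vector. This two-sided condition arises when one
looks for unbounded growth between two diagonal blocks. Our criterion does not
cover it, and the exact complexity of finite image and determinisability remains
open.

\end{document}
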